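\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[alphabetic]{amsrefs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\cL{\mathcal{L}}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The growth of the regularity of Jacobian ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the Castelnuovo-Mumford regularity of the Milnor algebra
of a reduced hypersurface of degree $d$ in $\PP^n$. If the singular locus is allowed to have dimension $s\geq 1$,
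then for large $d$ the maximal regularity is $d^{E}$, where $E/(n-s)$ lies between two exponential functions of $s$.
The previously known examples were quadratic in $d$. We also show that the regularity can have order
$d^{\lfloor (n+1)/2\rfloor}$ when the singular locus is a curve, and that it can be doubly exponential in $n$ for normal cubic hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the homogeneous coordinate ring of the complex projective space $\PP^n$ and let $f\in S$ be a nonzero form of degree $d\geq 3$.
The \emph{Jacobian ideal} $J_f$ is generated by the partial derivatives of $f$, and $M(f)=S/J_f$ is the \emph{Milnor algebra} of $f$.
The zero locus of $J_f$ in $\PP^n$ is the singular locus $\Sing(f)$ of the hypersurface defined by $f$.
A basic measure of the complexity of $M(f)$ is its \emph{Castelnuovo-Mumford regularity}
$$
\reg M(f)=\max\big\{j-i\mid \Tor_i^S\big(M(f),\C\big)_j\neq 0\big\}.
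$$
It bounds, for example, the degrees of the generators of the module of vector fields that annihilate $f$.

If the hypersurface is smooth, then the regularity is $(n+1)(d-2)$, the degree of the Hessian of $f$, and this number remains an upper bound
for isolated singularities. The problem of estimating $\reg M(f)$ for reduced hypersurfaces with non-isolated singularities was taken up by
Bus\'{e}, Dimca, Schenck, and Sticlaru in \cite{BDSS}. They proved the same linear bound for several classes of hypersurfaces, and they showed
that it fails in general by constructing examples whose regularity is quadratic in $d$. The general upper bounds are much larger, since they
are those valid for all ideals. By a theorem of Caviglia and Sbarra \cite{CS}, a homogeneous ideal $I$ of height $c<N$ in $N$ variables,
generated in degrees $\leq e$, satisfies
\begin{equation}\label{eq_CS}
\reg(I)\leq \big(e^c+(e-1)c+1\big)^{2^{N-c-1}}.
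\end{equation}

Our main result says that for Jacobian ideals, too, the exponent grows linearly with the codimension and exponentially with the dimension.
For $1\leq s\leq n-2$, let $\rho(n,s,d)$ be the maximum of $\reg M(f)$ over the forms $f\in S$ of degree $d$ with $\dim\Sing(f)\leq s$.
All these forms are reduced, and for $s\leq n-3$ they define normal hypersurfaces.

\begin{thm}\label{thm_main}
If $1\leq s\leq n-2$ and $d\geq\max\{4,2^s\}$, then
$$
\lfloor d/2\rfloor^{(n-s)2^{s/2-7}}\leq \rho(n,s,d)\leq d^{(n-s)2^{s}}.
$$
\end{thm}

The upper bound follows from (\ref{eq_CS}), and the lower bound is the new assertion. In our examples the large regularity is already visible
among the first syzygies of $J_f$. When the singular locus is a curve, we have a more precise statement, which shows that no fixed power
of $d$ bounds the regularity in all dimensions.

\begin{thm}\label{thm_curve}
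If $n\geq 3$, $d\geq 4$, and $a=\lfloor d/2\rfloor$, then there is a form $f\in S$ of degree $d$ such that $\dim\Sing(f)=1$ and
$$
\reg M(f)\geq (a-1)a^{\lfloor (n-1)/2\rfloor}.
$$
\end{thm}

We do not determine the exact exponent for given $n$ and $s$. In particular, Theorem~\ref{thm_main} places the base of the exponential in $s$ only
between $\sqrt{2}$ and $2$. The next result implies that for $s=n-2$, finding this base is the same problem as finding it for arbitrary ideals
(see Remark~\ref{rmk_base} below).

\begin{thm}\label{thm_comparison}
Let $I$ be an ideal in $A=\C[x_1,\ldots,x_N]$, generated by nonzero forms $f_1,\ldots,f_r$ of degree $e\geq 2$.
\begin{enumerate}
\item[i)] The form $g=\sum_{i=1}^rf_iy_i$ in $N+r$ variables satisfies $\reg M(g)\geq\reg(A/I)$.
\item[ii)] There is an irreducible form $g'$ of degree $e+r$ in $N+5$ variables such that $\reg M(g')\geq\reg(A/I)$.
\end{enumerate}
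\end{thm}

Applying the first assertion to the ideals of quadrics constructed by Koh \cite{Koh}, we obtain doubly exponential growth in the smallest possible degree.

\begin{cor}\label{cor_cubic}
If $k\geq 1$ and $n\geq 44k+2$, then there is a cubic form $f$, defining a normal hypersurface in $\PP^n$, such that $\reg M(f)\geq 2^{2^{k-1}}$.
\end{cor}

Several known devices enter the proofs. Replacing an ideal by the function $\sum_if_iy_i$ is the Cayley trick; it was used to pass from ideals to
hypersurface singularities in \cite{FdB} and \cite{Mustata}. The reduction to three generators is due to Burch \cite{Burch} and Kohn \cite{Kohn}.
Repeated squaring of degrees goes back to Mayr and Meyer \cite{MM} and was applied to syzygies in \cite{BS}; Yap \cite{Yap} showed that two new variables
per step suffice. The equation that we iterate is modeled on an example of Caviglia \cite{Caviglia}. For arbitrary ideals, lower bounds depending
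on the dimension were given by Chardin and Fall \cite{CF} for the regularity in Krull dimension two, and by Mayr and Ritscher \cite{MR} for Gr\"{o}bner bases.

The Cayley trick alone does not give Theorem~\ref{thm_main}, since each new variable $y_i$ enlarges the singular locus. We therefore use it for only
three equations, and we impose all the others by a sum of squares. Bertini's theorem then keeps the singular locus small, and the point
is to arrange that the squares do not destroy the syzygy of high degree.

Section~\ref{sec_comparison} treats Theorem~\ref{thm_comparison} and its corollary. Theorem~\ref{thm_curve} is proved in Section~\ref{sec_curve}
and Theorem~\ref{thm_main} in Section~\ref{sec_general}.

\section{A comparison with arbitrary ideals}\label{sec_comparison}

We first record how to increase the number of variables.

\begin{rmk}\label{rmk_variable}
If $z$ is a new variable, then $M(f+z^d)=M(f)\otimes_{\C}\C[z]/(z^{d-1})$. Taking the tensor product of the minimal free resolutions gives
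$\reg M(f+z^d)=\reg M(f)+d-2$. Moreover, $\Sing(f+z^d)$ is the copy of $\Sing(f)$ in the hyperplane $z=0$.
\end{rmk}

\begin{lem}\label{lem_bigraded}
Let $A$ be a standard graded polynomial ring and let $N$ be the quotient of $T=A[y_1,\ldots,y_r]$ by a bihomogeneous ideal.
If $N_j$ is the component of $N$ of degree $j$ in the variables $y_i$, graded by the degree in the variables of $A$, then $\reg_A(N_j)\leq\reg_T(N)$.
\end{lem}

\begin{proof}
If $T(-p,-q)$ is a summand of the $i$th term in the minimal bigraded free resolution of $N$, then $q\geq 0$ and $p+q\leq\reg_T(N)+i$.
Its component of degree $j$ in the $y_i$ is a direct sum of copies of $A(-p)$. These components form a free resolution of $N_j$ over $A$,
whose $i$th term is generated in degrees $\leq\reg_T(N)+i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_comparison}]
The ideal $J_g$ is generated by $f_1,\ldots,f_r$ and by the forms $\sum_iy_i\frac{\partial f_i}{\partial x_j}$. It is thus bihomogeneous and $M(g)_0=A/I$,
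so i) follows from Lemma~\ref{lem_bigraded}.

For ii), let $b=e+r-1$ and consider in $A[u,v]$ the ideal $I'=(u^b,v^b,h)$, where
$$
h=\sum_{i=1}^rf_iu^{r-i}v^{i-1}.
$$
The component of $A[u,v]/(u^b,v^b)$ of degree $2b-2$ in $u,v$ is free over $A$, with basis $(uv)^{b-1}$. In this quotient we have
$$
u^{b-1-r+i}v^{b-i}h=f_i\cdot(uv)^{b-1}\quad\text{for}\quad 1\leq i\leq r,
$$
while the product of $h$ with any other monomial of degree $2b-1-r$ in $u,v$ is $0$. Hence $\big(A[u,v]/I'\big)_{2b-2}\simeq A/I$, and
Lemma~\ref{lem_bigraded} gives $\reg\big(A[u,v]/I'\big)\geq\reg(A/I)$. The three generators of $I'$ have degree $b$, so we may apply i) to
$g'=u^by_1+v^by_2+hy_3$. This form is irreducible, since it is linear in $y_1,y_2,y_3$ and its coefficients have no common factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_cubic}]
By \cite{Koh}, there is an ideal $I$ generated by at most $22k$ quadrics, in a polynomial ring $A$ with at most $22k$ variables, such that
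$\reg(A/I)\geq 2^{2^{k-1}}-2$ (Koh's ideal also has a linear generator, which we eliminate). Theorem~\ref{thm_comparison}\,i) gives a cubic $g$ in at most
$44k$ variables with $\reg M(g)\geq 2^{2^{k-1}}-2$. We add to $g$ the cubes of new variables, so that the resulting form $f$ has $n+1$ variables.
At least three cubes are added. By Remark~\ref{rmk_variable}, we have $\reg M(f)\geq 2^{2^{k-1}}$, and $\Sing(f)$ has codimension $\geq 3$ in $\PP^n$.
The hypersurface is therefore normal by Serre's criterion.
\end{proof}

\begin{rmk}\label{rmk_base}
Let $R(N,e)$ be the maximal regularity of an ideal in $N$ variables generated in degrees $\leq e$, and put
$$
\epsilon(N)=\limsup_{e\to\infty}\frac{\log R(N,e)}{\log e}\quad\text{and}\quad
\epsilon'(N)=\limsup_{d\to\infty}\frac{\log \rho(N-1,N-3,d)}{\log d}.
$$
Truncating an ideal in degree $e$ does not decrease its regularity, and the number $r$ of generators of the truncation satisfies $e+r\leq (e+1)^N$.
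Theorem~\ref{thm_comparison}\,ii) thus gives $\epsilon(N)/N\leq\epsilon'(N+5)\leq\epsilon(N+5)$. It follows that $\epsilon(N)^{1/N}$ and
$\epsilon'(N)^{1/N}$ have the same upper limit.
\end{rmk}

\section{Hypersurfaces singular along a curve}\label{sec_curve}

We denote by $\Der_0(f)$ the $S$-module of derivations $\theta$ of $S$ such that $\theta(f)=0$. A derivation is homogeneous of degree $j$
if its coefficients are forms of degree $j$. We begin with two lemmas that will also be used in the next section.

\begin{lem}\label{lem_generators}
If $j\geq 1$ and $\Der_0(f)$ is not generated in degrees $<j$, then $\reg M(f)\geq j+d-3$.
\end{lem}

\begin{proof}
After a linear change of coordinates, we may assume that the nonzero partial derivatives of $f$ are linearly independent. Then $\Der_0(f)$ is the direct sum of
a free module generated in degree $0$ and of the module of relations among the minimal generators of $J_f$. A minimal generator of degree $j'\geq j$
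therefore gives a nonzero element of $\Tor_2^S\big(M(f),\C\big)$ of degree $j'+d-1$.
\end{proof}

\begin{lem}\label{lem_local}
Let $w$ and $x$ be distinct variables of $S$, let $F=f\vert_{w=1}$, and let $\xi$ be a polynomial on the affine chart $w=1$. Suppose that near a point $P$
of this chart there is a holomorphic vector field $\theta_0$ with $\theta_0(F)=0$ and $\theta_0(x)=\xi$. Then there are a homogeneous $\theta\in\Der_0(f)$
and a polynomial $\delta$ with $\delta(P)\neq 0$, such that $\theta(w)=0$ and $\theta(x)\vert_{w=1}=\delta\xi$.
\end{lem}

\begin{proof}
In the analytic local ring at $P$, the element $\xi\frac{\partial F}{\partial x}$ lies in the ideal generated by the other partial derivatives of $F$. By faithful flatness,
the same holds in the algebraic local ring. Clearing a denominator $\delta$, we get a polynomial vector field that annihilates $F$ and maps $x$ to $\delta\xi$.
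We obtain $\theta$ by homogenizing all its coefficients in the same degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_curve}]
By Remark~\ref{rmk_variable}, we may assume that $n=2m+3$ for some $m\geq 0$. We denote the variables by $w,t,X_0,\ldots,X_m,Y_0,\ldots,Y_m$, and we put
$$
D=a^{m+1}\quad\text{and}\quad K=(a-1)D.
$$
Let $Q_1,\ldots,Q_{2m+1}$ be the forms
$$
w^{a-1}X_0-t^{a-1}Y_0,\qquad w^{a-1}X_i-X_{i-1}^a,\qquad w^{a-1}Y_i-Y_{i-1}^a\qquad (1\leq i\leq m),
$$
let $Q_0=X_m^a-Y_m^a$, and let $C\subset\PP^n$ be the zero locus of $Q_0,\ldots,Q_{2m+1}$. We write $q_i=Q_i\vert_{w=1}$.

The functions $t,Y_0,q_1,\ldots,q_{2m+1}$ form a system of coordinates on the chart $w=1$, and we have
\begin{equation}\label{eq_q0}
q_0=(t^K-1)Y_0^D+\sum_{i=1}^{2m+1}b_iq_i
\end{equation}
for some polynomials $b_i$. On the hyperplane $w=0$, the set $C$ is contained in the curve $X_m^a=Y_m^a$ in the plane with coordinates $t,X_m,Y_m$.
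Hence $C$ has dimension $1$. By (\ref{eq_q0}), its irreducible components include the line $L$ on which all $X_i$ and $Y_i$ vanish and, for each $\zeta$ with
$\zeta^K=1$, a curve $C_{\zeta}\neq L$ that meets $L$ at the point $P_{\zeta}$ where $t=\zeta w$.

We take
$$
f=\sum_{i=0}^{2m+1}c_iQ_i^2,
$$
where the $c_i$ are general forms of degree $d-2a\in\{0,1\}$. The hypersurface is singular along $C$, and it is smooth elsewhere by Bertini's theorem.
Consider the $S$-linear map
$$
\pi\colon\Der_0(f)\to\C[w,t],\qquad \pi(\theta)=\big(w\theta(t)-t\theta(w)\big)\vert_L.
$$

We first show that $\pi(\theta)$ vanishes at every $P_{\zeta}$, for homogeneous $\theta$. For every variable $x$, we have
$\theta(\partial_xf)=[\theta,\partial_x](f)\in J_f$, hence $\theta$ preserves $J_f$. By a theorem of Seidenberg \cite{Seidenberg}, a derivation of $S$
that preserves an ideal also preserves its minimal primes. Therefore $\theta$ preserves the ideals of $L$ and $C_{\zeta}$. It then preserves their sum, and thus
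also the ideal of $P_{\zeta}$, which is a minimal prime of this sum. In particular, $\theta(t-\zeta w)$ vanishes at $P_{\zeta}$, as required.
Since there are $K$ such points, we conclude that $\pi(\theta)=0$ whenever $\theta$ has degree $<K-1$.

We next show that $\pi\neq 0$. Choose $P\in L$ in the chart $w=1$ at which $t^K-1$ and all the $c_i$ are nonzero. Both $q_0$ and $Y_0^D$ vanish to order
$\geq 2$ at $P$, so (\ref{eq_q0}) gives $b_i(P)=0$ for all $i$. Hence $F=f\vert_{w=1}$ is a quadratic form in $q_1,\ldots,q_{2m+1},Y_0^D$, with polynomial
coefficients, whose matrix at $P$ is diagonal and invertible. After completing the squares and extracting roots of units, we can write near $P$
$$
F=\widetilde{q}_1^{\,2}+\ldots+\widetilde{q}_{2m+1}^{\,2}+\widetilde{Y}^{2D}.
$$
Here $\widetilde{Y}$ is a unit times $Y_0$, and $\widetilde{q}_i$ is a unit times $q_i$ modulo $(q_{i+1},\ldots,q_{2m+1},Y_0^D)$. Therefore
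$t,\widetilde{Y},\widetilde{q}_1,\ldots,\widetilde{q}_{2m+1}$ are holomorphic coordinates at $P$. In these coordinates, $\partial/\partial t$ annihilates $F$ and
maps $t$ to $1$. Lemma~\ref{lem_local} gives $\theta\in\Der_0(f)$ such that $\pi(\theta)$ does not vanish at $P$.

It follows that $\Der_0(f)$ is not generated in degrees $<K-1$. Lemma~\ref{lem_generators} now gives $\reg M(f)\geq K+d-4\geq K$.
\end{proof}

\section{Singular loci of higher dimension}\label{sec_general}

The lower bound in Theorem~\ref{thm_main} for large $s$ is a consequence of the following statement.

\begin{prop}\label{prop_general}
Let $k\geq 0$, $m\geq 1$, and $n=2k+2m+10$. If $a=\lfloor d/2\rfloor\geq 3^{k+2}$, then there is a form $f\in S$ of degree $d$ such that
$$
\dim\Sing(f)\leq 2k+10\quad\text{and}\quad\reg M(f)\geq a^{(m+1)2^k}.
$$
\end{prop}

We first construct a system of linear equations whose solutions have high degree. Let $B$ be a commutative ring, let $\sigma\in B$ and $e\geq 1$, and consider the equation
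\begin{equation}\label{eq_basic}
(x-\sigma y)h=x^ep-y^eq
\end{equation}
in the unknowns $p,q,h\in B[x,y]$. If $p\in B$ and $q=\sigma^ep$, then there is an $h$ satisfying (\ref{eq_basic}), since $x-\sigma y$ divides $x^e-\sigma^ey^e$.
Conversely, every solution satisfies $q(0)=\sigma^ep(0)$: this follows by substituting $x=\sigma y$ and taking the coefficient of $y^e$.

We now fix $D\geq 1$ and define recursively a homogeneous linear system $\cL_k(\sigma;p,q)$. It has two distinguished unknowns $p,q$ and some auxiliary ones,
and its coefficients are polynomials in $\sigma,x_0,y_0,\ldots,x_k,y_k$. The system $\cL_0(\sigma;p,q)$ is the equation
$$
(x_0-\sigma y_0)h=x_0^Dp-y_0^Dq.
$$
For $k\geq 1$, the system $\cL_k(\sigma;p,q)$ consists of the equation
\begin{equation}\label{eq_step}
x_kh-y_kh'=p'-q'
\end{equation}
and of the three systems
$$
\cL_{k-1}(\sigma;h,h'),\qquad \cL_{k-1}(x_k;p,p'),\qquad \cL_{k-1}(y_k;q,q').
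$$
These three have disjoint sets of unknowns, but they involve the same variables $x_i,y_i$ with $i<k$. Thus $\cL_k$ has $3^{k+1}$ unknowns and $(3^{k+1}-1)/2$ equations.
When $\sigma$ is a variable, each coefficient either has degree $\leq 2$ or is equal to $\pm x_0^D$ or $\pm y_0^D$.

\begin{lem}\label{lem_system}
Let $B$ be a commutative ring, let $\sigma\in B$, and put $e_k=D^{2^k}$. The solutions of $\cL_k(\sigma;p,q)$ in $B[x_0,y_0,\ldots,x_k,y_k]$ have the following properties.
\begin{enumerate}
\item[i)] For every $b\in B$, there is a solution with $p=b$ and $q=\sigma^{e_k}b$.
\item[ii)] Every solution satisfies $q(0)=\sigma^{e_k}p(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $k=0$ was discussed above. For $k\geq 1$, put $e=e_{k-1}$, so that $e_k=e^2$. We apply the inductive hypothesis over the ring $B'=B[x_k,y_k]$.

Given a solution, let us set $x_i=y_i=0$ for $i<k$. By induction, we then have $h'=\sigma^eh$, $p'=x_k^ep$, and $q'=y_k^eq$ in $B'$, so (\ref{eq_step}) becomes
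\begin{equation}\label{eq_step2}
(x_k-\sigma^ey_k)h=x_k^ep-y_k^eq.
\end{equation}
This is an equation of the form (\ref{eq_basic}), hence $q(0)=(\sigma^e)^ep(0)$, which proves ii).

For i), take $p=b$ and $q=\sigma^{e_k}b$, and choose $h\in B'$ satisfying (\ref{eq_step2}). By induction, the three subsystems have solutions with these values of
$h,p,q$ and with $h'=\sigma^eh$, $p'=x_k^ep$, and $q'=y_k^eq$. Equation (\ref{eq_step}) then holds by (\ref{eq_step2}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_general}]
We put $r=3^{k+1}$, $D=a^{m+1}$, and $e=D^{2^k}$. Besides the homogenizing variable $w$, we use the $n$ variables
$$
t,\quad x_0,y_0,\ldots,x_k,y_k,\quad u_1,u_2,\quad v_1,v_2,\quad \lambda_0,\lambda_1,\lambda_2,\quad X_1,Y_1,\ldots,X_m,Y_m.
$$
We also write $X_0=x_0$ and $Y_0=y_0$. Let $Q_1,\ldots,Q_{2m}$ be the forms
$$
w^{a-1}X_i-X_{i-1}^a,\qquad w^{a-1}Y_i-Y_{i-1}^a\qquad (1\leq i\leq m),
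$$
and let $q_i=Q_i\vert_{w=1}$. The zero locus of the $Q_i$ has dimension $2k+10$. Indeed, in the chart $w=1$ it is the graph of a polynomial map on an affine space
of this dimension, and in the hyperplane $w=0$ it is a linear subspace of dimension $2k+9$.

Let $(\psi_{ij})$ be the matrix of $\cL_k(t;p,q)$, extended by zero rows to an $r\times r$ matrix, with the first two columns corresponding to $p$ and $q$. We put
$$
\overline{H}=\sum_{i,j=1}^r\psi_{ij}\,u_1^{i-1}u_2^{r-i}\,v_1^{r-j}v_2^{j-1}.
$$
Let $H$ be given by the same formula, after replacing the entries $\pm x_0^D$ and $\pm y_0^D$ by $\pm X_m^a$ and $\pm Y_m^a$, respectively. Then $\deg(H)\leq a+2r-2$ and
\begin{equation}\label{eq_H}
H=\overline{H}+\sum_{i=1}^{2m}b_iq_i
\end{equation}
for some polynomials $b_i$. The polynomial
$$
G=\lambda_0v_1^rH+\lambda_1v_1^{2r}+\lambda_2v_2^r
$$
has degree at most $a+3r-1\leq d$. Let $g$ be its homogenization in degree $d$. We take
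$$
f=g+\sum_{i=1}^{2m}c_iQ_i^2,
$$
where the $c_i$ are general forms of degree $d-2a$. By Bertini's theorem, $\Sing(f)$ is contained in the zero locus of the $Q_i$, hence $\dim\Sing(f)\leq 2k+10$.

For $\theta\in\Der_0(f)$ and $j\in\{1,2\}$, we define $\pi_j(\theta)\in\C[t]$ as follows. In $\theta(\lambda_0)$, we set $w=1$ and we set all other variables except $t,v_1,v_2$
equal to $0$; then $\pi_j(\theta)$ is the coefficient of $v_1^{j-1}v_2^{r-j}$. We claim that
\begin{equation}\label{eq_pi}
\pi_2(\theta)=t^e\pi_1(\theta)\quad\text{for all}\quad\theta\in\Der_0(f).
\end{equation}
Let $\Lambda$ be the subvariety of the chart $w=1$ on which all $\lambda_i$ and all $q_i$ vanish. This is an affine space with coordinates $t$, $x_i$, $y_i$, $u_1,u_2,v_1,v_2$.
Since $f\in(\lambda_0,\lambda_1,\lambda_2)+(Q_1,\ldots,Q_{2m})^2$, the partial derivatives of $f$ with respect to the variables other than $\lambda_0,\lambda_1,\lambda_2$
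vanish on $\Lambda$. The restriction to $\Lambda$ of the equality $\theta(f)=0$ is thus
\begin{equation}\label{eq_syzygy}
\xi v_1^r\overline{H}+\alpha v_1^{2r}+\beta v_2^r=0,
\end{equation}
where $\xi,\alpha,\beta$ are the restrictions of $\theta(\lambda_0),\theta(\lambda_1),\theta(\lambda_2)$. Let $\xi_j$ be the coefficient of $v_1^{j-1}v_2^{r-j}$ in $\xi$.
The coefficient of $v_1^{2r-1}v_2^{r-1}$ in (\ref{eq_syzygy}) gives
$$
\sum_{i,j=1}^r\psi_{ij}\xi_j\,u_1^{i-1}u_2^{r-i}=0.
$$
Taking the terms of degree $r-1$ in $u_1,u_2$, we see that the polynomials $\xi_j\vert_{u_1=u_2=0}$ form a solution of $\cL_k(t;p,q)$.
On $\Lambda$, the vanishing of $x_0$ and $y_0$ implies that of all $X_i$ and $Y_i$. Hence (\ref{eq_pi}) follows from Lemma~\ref{lem_system}\,ii), applied with $B=\C[t]$.

Suppose now that $\theta\in\Der_0(f)$ is homogeneous of degree $<e$ and that $\mu$ is a monomial in $v_1,v_2$. Then $\pi_2(\mu\theta)$ has degree $<e$ in $t$, so
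$\pi_1(\mu\theta)=0$ by (\ref{eq_pi}). For every $b\in S$, the polynomial $\pi_1(b\theta)$ is a $\C[t]$-linear combination of such $\pi_1(\mu\theta)$.
We conclude that $\pi_1$ vanishes on the submodule of $\Der_0(f)$ generated in degrees $<e$. By Lemma~\ref{lem_generators}, in order to obtain $\reg M(f)\geq e$
it is enough to show that $\pi_1\neq 0$.

By Lemma~\ref{lem_system}\,i), the system $\cL_k(t;p,q)$ has a solution $(\xi_1,\ldots,\xi_r)$ in $\C[t,x_0,y_0,\ldots,x_k,y_k]$ with $\xi_1=1$. Let
$\xi=\sum_j\xi_jv_1^{j-1}v_2^{r-j}$. The product $\xi\overline{H}$ is homogeneous of degree $2r-2$ in $v_1,v_2$, and its coefficient of $(v_1v_2)^{r-1}$ is $0$.
Hence it lies in $(v_1^r,v_2^r)$, and there are polynomials $\alpha,\beta$ in $t$, $x_i$, $y_i$, $u_1,u_2,v_1,v_2$ for which (\ref{eq_syzygy}) holds.

We work in the chart $w=1$, near a point $P$ of the $t$-axis at which all the $c_i$ are nonzero. Using (\ref{eq_H}) and completing the squares, we can write $F=f\vert_{w=1}$ as
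\begin{equation}\label{eq_normal}
F=\lambda_0v_1^r\overline{H}+\widetilde{\lambda}_1v_1^{2r}+\lambda_2v_2^r+\sum_{i=1}^{2m}\widetilde{q}_i^{\,2},
\end{equation}
where
$$
\widetilde{q}_i=\sqrt{c_i}\left(q_i+\frac{\lambda_0v_1^rb_i}{2c_i}\right)\quad\text{and}\quad
\widetilde{\lambda}_1=\lambda_1-\lambda_0^2\sum_{i=1}^{2m}\frac{b_i^2}{4c_i}.
$$
This is where the factor $v_1^r$ in $G$ is needed: it makes the error term divisible by $v_1^{2r}$, so that it can be absorbed in $\lambda_1$.
At $P$ we have $d\widetilde{\lambda}_1=d\lambda_1$ and $d\widetilde{q}_i=\sqrt{c_i}\,dq_i$, and the $dq_i$ are the differentials of $X_1,Y_1,\ldots,X_m,Y_m$.
We thus get holomorphic coordinates at $P$ if we replace $\lambda_1$ by $\widetilde{\lambda}_1$ and $X_1,Y_1,\ldots,X_m,Y_m$ by the $\widetilde{q}_i$.
By (\ref{eq_syzygy}) and (\ref{eq_normal}), the vector field given in these coordinates by
$$
\theta_0=\xi\frac{\partial}{\partial\lambda_0}+\alpha\frac{\partial}{\partial\widetilde{\lambda}_1}+\beta\frac{\partial}{\partial\lambda_2}
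$$
annihilates $F$, and it maps $\lambda_0$ to $\xi$. Lemma~\ref{lem_local} gives $\theta\in\Der_0(f)$ with $\theta(\lambda_0)\vert_{w=1}=\delta\xi$ and $\delta(P)\neq 0$.
Since $\xi$ is homogeneous of degree $r-1$ in $v_1,v_2$ and $\xi_1=1$, the polynomial $\pi_1(\theta)$ is the restriction of $\delta$ to the $t$-axis. This is nonzero, and the
proposition follows.
\end{proof}

It remains to put the estimates together.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We begin with the upper bound. If $\dim\Sing(f)=j$, with $0\leq j\leq s$, then $J_f$ has height $c=n-j\geq 2$ and is generated in degree $d-1$.
Since $(d-1)^c+(d-2)c+1\leq d^c$, it follows from (\ref{eq_CS}) that
$$
\reg M(f)\leq d^{(n-j)2^j}\leq d^{(n-s)2^s}.
$$
If $\Sing(f)$ is empty, then $\reg M(f)=(n+1)(d-2)\leq d^n$, and the same bound holds.

For the lower bound, let $a=\lfloor d/2\rfloor\geq 2$. If $s\leq 9$, then Theorem~\ref{thm_curve} gives $\rho(n,s,d)\geq a^{\lfloor (n-1)/2\rfloor}$. This suffices, since
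$$
\lfloor (n-1)/2\rfloor\geq (n-1)/3\geq (n-s)2^{s/2-7}.
$$

If $s\geq 10$, we put $k=\lfloor s/2\rfloor-5$ and $m=\lfloor (n-2k-10)/2\rfloor$. Then $2k+10\leq s\leq n-2$, hence $m\geq 1$. We also have $a\geq 2^{s-1}\geq 3^{k+2}$.
Proposition~\ref{prop_general}, together with Remark~\ref{rmk_variable} when $n$ is odd, gives $\rho(n,s,d)\geq a^{(m+1)2^k}$. Since $m+1\geq (n-s)/2$ and
$k\geq (s-11)/2$, the exponent is at least $(n-s)2^{s/2-7}$.
\end{proof}

\section*{References}
\begin{biblist}

\bib{BS}{article}{
   author={Bayer, D.},
   author={Stillman, M.},
   title={On the complexity of computing syzygies},
   journal={J. Symbolic Comput.},
   volume={6},
   date={1988},
   pages={135--147},
}

\bib{Burch}{article}{
   author={Burch, L.},
   title={A note on the homology of ideals generated by three elements in local rings},
   journal={Proc. Cambridge Philos. Soc.},
   volume={64},
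   date={1968},
   pages={949--952},
}

\bib{BDSS}{article}{
   author={Bus\'{e}, L.},
   author={Dimca, A.},
   author={Schenck, H.},
   author={Sticlaru, G.},
   title={The Hessian polynomial and the Jacobian ideal of a reduced hypersurface in $\PP^n$},
   journal={Adv. Math.},
   volume={392},
   date={2021},
   pages={Paper No. 108035},
}

\bib{Caviglia}{thesis}{
   author={Caviglia, G.},
   title={Koszul algebras, Castelnuovo-Mumford regularity, and generic initial ideals},
   type={Ph.D. thesis},
   organization={University of Kansas},
   date={2004},
}

\bib{CS}{article}{
   author={Caviglia, G.},
   author={Sbarra, E.},
   title={Characteristic-free bounds for the Castelnuovo-Mumford regularity},
   journal={Compos. Math.},
   volume={141},
   date={2005},
   pages={1365--1373},
}

\bib{CF}{article}{
   author={Chardin, M.},
   author={Fall, A. L.},
   title={Sur la r\'{e}gularit\'{e} de Castelnuovo-Mumford des id\'{e}aux, en dimension 2},
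   journal={C. R. Math. Acad. Sci. Paris},
   volume={341},
   date={2005},
   pages={233--238},
}

\bib{FdB}{article}{
   author={Fern\'{a}ndez de Bobadilla, J.},
   title={On homotopy types of complements of analytic sets and Milnor fibres},
   journal={Contemp. Math.},
   volume={538},
   date={2011},
   pages={363--367},
}

\bib{Koh}{article}{
   author={Koh, J.},
   title={Ideals generated by quadrics exhibiting double exponential degrees},
   journal={J. Algebra},
   volume={200},
   date={1998},
   pages={225--245},
}

\bib{Kohn}{article}{
   author={Kohn, P.},
   title={Ideals generated by three elements},
   journal={Proc. Amer. Math. Soc.},
   volume={35},
   date={1972},
   pages={55--58},
}

\bib{MM}{article}{
   author={Mayr, E. W.},
   author={Meyer, A. R.},
   title={The complexity of the word problems for commutative semigroups and polynomial ideals},
   journal={Adv. Math.},
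   volume={46},
   date={1982},
   pages={305--329},
}

\bib{MR}{article}{
   author={Mayr, E. W.},
   author={Ritscher, S.},
   title={Dimension-dependent bounds for Gr\"{o}bner bases of polynomial ideals},
   journal={J. Symbolic Comput.},
   volume={49},
   date={2013},
   pages={78--94},
}

\bib{Mustata}{article}{
   author={Musta\c{t}\u{a}, M.},
   title={Bernstein-Sato polynomials for general ideals vs. principal ideals},
   journal={Proc. Amer. Math. Soc.},
   volume={150},
   date={2022},
   pages={3655--3662},
}

\bib{Seidenberg}{article}{
   author={Seidenberg, A.},
   title={Differential ideals in rings of finitely generated type},
   journal={Amer. J. Math.},
   volume={89},
   date={1967},
   pages={22--42},
}

\bib{Yap}{article}{
   author={Yap, C. K.},
   title={A new lower bound construction for commutative Thue systems with applications},
   journal={J. Symbolic Comput.},
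   volume={12},
   date={1991},
   pages={1--27},
}

\end{biblist}
\end{document}
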